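\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cR}{{\cal R}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cP}{{\cal P}}
\newcommand{\one}{{\bf 1}}

\begin{document}

\begin{center}
{\Large\bf Massive singleton and its positive curvature spectrum\\ in slow-roll inflation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Myung, Moon and Park found a negative power spectrum for the massless singleton in de Sitter spacetime, and argued that the curvature spectrum would also be negative when a massive singleton drives slow-roll inflation. We analyze their slow-roll model, including the metric perturbations, and prove the opposite. For every mode which exits the horizon in the slow-roll regime, the curvature spectrum is positive until inflation ends. We obtain its leading term in closed form with a uniform error bound. The ghost lowers this term by a fraction smaller than $e^{-2}$. We also find the exact de Sitter spectrum for any mass, and show that it has one sign on all scales if and only if $m^2\le 9H^2/4$.
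\end{abstract}

{\footnotesize Keywords: singleton, dipole ghost, curvature perturbation, slow-roll inflation}

\section{Introduction}

A fourth-order scalar contains a ghost, which contributes to inflationary power spectra with a negative sign. It is natural to ask whether the curvature perturbation inherits this sign when the scalar itself drives inflation. The singleton, or dipole ghost pair~\cite{FF}, is a simple model in which to decide the question.

The massive singleton in de Sitter (dS) spacetime was studied in the superhorizon limit in~\cite{KR,MM}. Myung, Moon and Park~\cite{MMP} then computed the massless spectrum on all scales and found it negative. They left the massive case open. They also proposed a slow-roll model and, without computing its perturbations, argued that its curvature spectrum would be negative because the field obeys a fourth-order equation. Related works treat higher-derivative scalars with distinct masses on a fixed geometry~\cite{GPS}, homogeneous Pais-Uhlenbeck cosmologies~\cite{PU}, the Lee-Wick bounce~\cite{Cai}, and an ordinary inflaton in the presence of the Weyl ghost~\cite{IT}. To our knowledge, the curvature spectrum of singleton inflation has not been obtained.

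In this work we solve both problems, using the indefinite-metric quantization adopted in~\cite{MMP}. Our main result is that the curvature spectrum at the end of inflation is
\[
\cP_{\cR}=\frac{H_k^2}{8\pi^2M_{\rm P}^2\epsilon_k}\Big[1-\tau(w_k)^2+O(\sqrt{\epsilon_k})\Big],\qquad
0<\tau(w)=\frac{1-(1+w)e^{-w}}{w}<\frac1e .
\]
Here $\epsilon=-\dot H/H^2$, $w=6M_{\rm P}^2H^2/(\mu\phi_1^2)$ with $\mu>0$ the singleton coupling, and the subscript $k$ denotes horizon exit. The error is uniform over all slow-roll solutions. Thus the expectation of~\cite{MMP} fails, and the reason is that gravity reverses the sign of the effective coupling between the two scalars. In dS spacetime we obtain the spectrum for all masses and scales, which contains the result of~\cite{MMP} as the case $m=0$, $\mu=2H^2$.

\section{Einstein-singleton theory}

With $M_{\rm P}=1$ and real parameters, the action is
\begin{equation}
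S=\int d^4x\sqrt{-g}\Big[\frac R2-\partial_\mu\phi_1\partial^\mu\phi_2-V\Big],\qquad
V=\Lambda+m^2\phi_1\phi_2+\frac\mu2\phi_1^2 .
\end{equation}
The scalar equations $(\nabla^2-m^2)\phi_1=0$ and $(\nabla^2-m^2)\phi_2=\mu\phi_1$ imply $(\nabla^2-m^2)^2\phi_2=0$. We consider spatially flat backgrounds, and a prime denotes the derivative with respect to $N=\ln a$. Writing $\phi=(\phi_1,\phi_2)^T$ and $G=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, one has
\begin{equation}\label{bg}
\phi''+(3-\epsilon)\phi'+\frac{G\,\partial_\phi V}{H^2}=0,\qquad (3-\epsilon)H^2=V,\qquad \epsilon=-\frac{H'}{H}=\phi_1'\phi_2' .
\end{equation}

Let $\varphi=(\varphi_1,\varphi_2)^T$ be the perturbation in the spatially flat gauge. Eliminating the lapse and shift gives the standard multi-field equation~\cite{SS,LR}, whose derivation does not use the signature of $G$:
\begin{equation}\label{pert}
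\varphi''+(3-\epsilon)\varphi'+x^2\varphi+\frac{GM}{H^2}\varphi=0,\qquad x=\frac{k}{aH}.
\end{equation}
The symmetric mass matrix $M$ has the entries
\begin{align}
M_{11}&=\mu-H^2\big[(3-\epsilon)\phi_2'^2+(\phi_2'^2)'\big],\nonumber\\
M_{22}&=-H^2\big[(3-\epsilon)\phi_1'^2+(\phi_1'^2)'\big],\label{mass}\\
M_{12}&=m^2-H^2\big[(3-\epsilon)\epsilon+\epsilon'\big],\nonumber
\end{align}
where the brackets come from the metric perturbations. Differentiating (\ref{bg}) shows that $\varphi=\phi'$ solves (\ref{pert}) at $k=0$.

The conjugate momentum is $a^3G\dot\varphi$. The canonical commutation relations are realized by
\begin{equation}
\hat\varphi=\int\frac{d^3k}{(2\pi)^{3/2}}\Big[F_k\,\hat c({\bf k})e^{i{\bf k}\cdot{\bf x}}+{\rm h.c.}\Big],\qquad
[\hat c_j({\bf k}),\hat c_l^\dagger({\bf k}')]=G_{jl}\,\delta^3({\bf k}-{\bf k}').
\end{equation}
Here $F_k$ is the $2\times2$ matrix solution of (\ref{pert}) which satisfies
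\begin{equation}\label{BD}
\sqrt{2k}\,a\,e^{-iz}F_k\to\one\qquad{\rm as}\quad z=-k\eta\to\infty ,
\end{equation}
with $\eta$ the conformal time. The Bunch-Davies vacuum is annihilated by $\hat c_1$ and $\hat c_2$, and its power spectra form the real symmetric matrix
\begin{equation}\label{Pdef}
\cP=\frac{k^3}{2\pi^2}F_kGF_k^\dagger .
\end{equation}
When $\epsilon\ne0$, the comoving curvature perturbation and the entropy perturbation are
\begin{equation}
\cR=\frac{\cR_1+\cR_2}{2},\qquad \cS=\frac{\cR_1-\cR_2}{2},\qquad \cR_j=\frac{\varphi_j}{\phi_j'} .
\end{equation}
This is the decomposition of~\cite{Gordon} for an indefinite field metric. The variable $\cR_{\rm S}$ of~\cite{MMP} equals $-2\cR$, so that its spectrum is $4\cP_\cR$.

We shall use two kinds of background. The first is dS spacetime with $\phi=0$ and $3H^2=\Lambda$. The second is the slow-roll model proposed in~\cite{MMP}, which has $\Lambda=0$ and $m^2>0$. For the latter we take $\mu>0$, because this is the sign which makes the dS spectrum negative.

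\section{Slow-roll background}

We set $\Lambda=0$ and introduce four dimensionless variables by
\begin{equation}\label{vars}
\alpha=\frac{m^2}{3H^2},\quad \beta=\frac{\mu\alpha^2\phi_1^2}{2m^2},\quad
\phi_1'=-\alpha p\,\phi_1,\quad \Big(\frac{\phi_2}{\phi_1}\Big)'=-\frac{\mu\alpha}{m^2}\,\frac{p+q}{2}.
\end{equation}
Using the Friedmann equation to eliminate $\phi_2$ from $\epsilon=\phi_1'\phi_2'$, we find
\begin{equation}\label{eps}
\epsilon=\Big(1-\frac\epsilon3\Big)\alpha p^2+\beta pq ,
\end{equation}
which determines $\epsilon$. Then (\ref{bg}) takes the exact form
\begin{equation}\label{sys}
\begin{aligned}
\alpha'&=2\epsilon\alpha, & p'&=3-(3+\epsilon)p+\alpha p^2,\\
\beta'&=(4\epsilon-2\alpha p)\beta,\quad & q'&=3-(3+\epsilon)q+\alpha p(p+2q).
\end{aligned}
\end{equation}
Conversely, a solution with $\alpha,\beta>0$ determines $H$ and $\pm\phi$. We also write
\begin{equation}
\delta=\alpha+\beta,\qquad w=\frac\alpha\beta=\frac{6H^2}{\mu\phi_1^2}.
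\end{equation}

By a \emph{slow-roll solution} we mean an exact solution with $\alpha,\beta>0$ which tends to the fixed point $(\alpha,\beta,p,q)=(0,0,1,1)$ as $N\to-\infty$. Such solutions exist. The eigenvalues at the fixed point are $0,0,-3,-3$, so the center manifold theorem~\cite{Carr} provides a locally invariant and locally attracting $C^2$ graph $p(\alpha,\beta)$, $q(\alpha,\beta)$ through it. On this graph, small positive $\alpha$ and $\beta$ increase strictly with $N$. Hence every such point flows backwards to the fixed point. We obtain a one-parameter family of orbits, on which all values $w>0$ occur. The same description of the attractor is known for a single massive inflaton~\cite{AU}.

From now on, in all slow-roll estimates, $C$ and the constants implied by $O(\cdot)$ are pure numbers. They do not depend on $m$, $\mu$, $k$, $N$ or the solution.

As long as $p,q\in[0.9,1.1]$ and $\delta$ is small, (\ref{eps}) gives $\epsilon\ge0.8\,\delta$, and so $\delta$ increases. We also have $(p-1)'=-3(p-1)+O(\delta)$, and likewise for $q$. Integration from $N=-\infty$ gives $p,q=1+O(\delta)$. By continuity, this holds up to the time $N_0$ at which $\delta$ reaches a sufficiently small fixed number $\delta_0$. For $N\le N_0$ we therefore have
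\begin{equation}\label{sr}
\epsilon=\delta+O(\delta^2),\qquad \delta'=2\delta^2+2\beta^2+O(\delta^3),\qquad (\ln w)'=-2\beta+O(\delta^2),
\end{equation}
and in particular $\delta^2\le\delta'\le5\delta^2$.

Next we show that inflation ends. While $\epsilon\le1$, neither $p$ nor $q$ can fall below $3/4$, because its derivative in (\ref{sys}) is positive there. Eq.~(\ref{eps}) then gives
\begin{equation}\label{lower}
\epsilon\ge\frac23\alpha p^2+\frac9{16}\beta\ge\frac38\delta .
\end{equation}
Thus $\alpha p^2\le3/2$, and $p'\le9/2-3p$ implies $p\le3/2$. The variable $q$ stays finite since its equation is linear with bounded coefficients. Moreover $\alpha p\le\frac43\alpha p^2\le2\epsilon-\frac98\beta$, which leads to
\[
\delta'\ge\frac34\alpha\delta+\frac94\beta^2\ge\frac12\delta^2 .
\]
Since $\delta\le8/3$ by (\ref{lower}), $\epsilon$ reaches $1$ at a first time $N_e\le N_0+2/\delta_0$. Note that $\epsilon>0$ and that $\delta$ increases for all $N\le N_e$.

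\section{Propagation of massive singleton}

\subsection{dS inflation}

On the dS background we have $GM=\left(\begin{smallmatrix}m^2&0\\ \mu&m^2\end{smallmatrix}\right)$. The mode of an ordinary scalar is
\begin{equation}
f=\frac{\sqrt\pi H}{2k^{3/2}}\,e^{i\pi(2\nu+1)/4}z^{3/2}H^{(1)}_\nu(z),\qquad \nu^2=\frac94-\frac{m^2}{H^2}.
\end{equation}
It is entire and even in $\nu$, and hence entire in $m^2$. Differentiating its equation with respect to $m^2$ shows that
\begin{equation}\label{FdS}
F_k=\begin{pmatrix}f&0\\ \mu\,\partial f/\partial m^2&f\end{pmatrix}
\end{equation}
solves (\ref{pert}). This device comes from the AdS literature~\cite{AdS}. It was applied to $f$ in~\cite{MM}, but used there only for $z\to0$. In fact (\ref{FdS}) is the Bunch-Davies solution for all $z$. Hankel's expansion gives $\sqrt{2k}\,ae^{-iz}f=1+O(1/z)$ locally uniformly for complex $m^2$. By Cauchy's estimate its $m^2$-derivative is $O(1/z)$, so (\ref{BD}) holds.

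\subsection{Slow-roll inflation inside the horizon}

Because $\phi'$ solves (\ref{pert}) at $k=0$, the substitution $\varphi_j=\phi_j'\cR_j$ gives the exact equations
\begin{equation}\label{Req}
\begin{aligned}
\cR_1''+d_1\cR_1'+x^2\cR_1&=\kappa_1(\cR_2-\cR_1),\\
\cR_2''+d_2\cR_2'+x^2\cR_2&=\kappa_2(\cR_1-\cR_2).
\end{aligned}
\end{equation}
Here $d_j=3-\epsilon+2\phi_j''/\phi_j'$, $\kappa_1=-M_{22}\phi_2'/(H^2\phi_1')$ and $\kappa_2=-M_{11}\phi_1'/(H^2\phi_2')$. From (\ref{bg}), (\ref{mass}) and (\ref{vars}) we obtain
\begin{equation}\label{coef}
\begin{aligned}
d_1&=\epsilon-3+\frac6p, & \kappa_1&=\epsilon d_1,\\
d_2&=\epsilon-3+\frac{2p}{\epsilon}\big[(3-\epsilon)\alpha+3\beta\big],\quad & \kappa_2&=\epsilon d_2-\frac{6\alpha\beta p^2}{\epsilon}.
\end{aligned}
\end{equation}
By Section 3 these coefficients are bounded for $N\le N_e$. For $N\le N_0$ they satisfy
\begin{equation}\label{coef2}
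d_j=3+O(\delta),\qquad \kappa_1=3\delta+O(\delta^2),\qquad \kappa_2=\frac{3(\alpha^2+\beta^2)}{\delta}+O(\delta^2).
\end{equation}
We stress that $\kappa_2>0$ means $M_{11}<0$, whereas $M_{11}=\mu>0$ on the dS background. The gravitational term in (\ref{mass}) outweighs the singleton coupling.

Fix a time $N_*\le N_0$ at which $x_*\ge1$. We choose the origin of $\eta$ so that $z_*=x_*$, which only changes $F_k$ by a phase. The constant matrix $B=\epsilon_*^{-1/2}{\rm diag}(\phi_1',\phi_2')_*$ obeys $BGB=G$, and so $F_kB$ gives the same spectra as $F_k$. The matrix $v=\sqrt{2k}\,aB^{-1}F_kB$ satisfies
\begin{equation}\label{veq}
\frac{d^2v}{dz^2}+\Big[1-\frac{2-\epsilon}{x^2}+\frac{B^{-1}GMB}{H^2x^2}\Big]v=0 .
\end{equation}
Since $dx/dz=1-\epsilon$, we have $(1-C\delta_*)z\le x\le z$ for $N\le N_*$. The diagonal entries of $B^{-1}GMB/H^2$ are $3\alpha-\epsilon(d_1+d_2)/2=O(\delta_*)$. Its other entries are $-\kappa_1\ell$ and $-\kappa_2/\ell$, where $\ell$ is $\phi_1'/\phi_2'$ divided by its value at $N_*$. Now $(\ln\ell)'=(d_1-d_2)/2=O(\delta_*)$ and $z/z_*\ge e^{(N_*-N)/2}$, so that $\ell^{\pm1}\le(z/z_*)^{1/2}$ for small $\delta_0$. Therefore (\ref{veq}) reads
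\[
\frac{d^2v}{dz^2}+\Big(1-\frac2{z^2}\Big)v=Wv,\qquad
\int_{z_*}^\infty\|W\|dz\le C\delta_*\int_{z_*}^\infty\Big(\frac z{z_*}\Big)^{1/2}\frac{dz}{z^2}\le 2C\delta_* .
\]
The homogeneous solutions $(1\pm i/z)e^{\pm iz}$ and their derivatives are bounded for $z\ge1$. The Volterra iteration from $z=\infty$ thus converges. It shows that the solution (\ref{BD}) exists and is unique, and that $v$ and $dv/dz$ differ from $(1+i/z)e^{iz}\one$ and its derivative by $O(\delta_*)$.

We normalize the mode matrix $U$ of $(\cR_1,\cR_2)$ by
\begin{equation}\label{Udef}
{\rm diag}(\phi_1',\phi_2')^{-1}F_kB=\frac{H_*}{\sqrt{2k^3\epsilon_*}}\,U .
\end{equation}
Then we have shown that
\begin{equation}\label{Usub}
U(N_*)=(x_*+i)e^{ix_*}\big[\one+O(\delta_*)\big].
\end{equation}
If $x_*=1$, we also have $U'(N_*)=-ie^{i}\one+O(\delta_*)$.

\subsection{Slow-roll inflation outside the horizon}

We now take $N_*$ to be the exit time $N_k$, at which $x=1$, and assume that $\delta_k$ is sufficiently small compared with $\delta_0$. The remaining evolution lasts of order $1/\delta_k$ e-folds, so that small terms can accumulate. We control them in three stages.

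The first stage is $N_k\le N\le N_1=N_k+L$ with $L=2\ln(1/\delta_k)$. Here $\delta\le2\delta_k$ by (\ref{sr}). With $n=N-N_k$, one has $x^2=e^{-2n}+O(\delta_k)$ and $x^2\le e^{-n}$. Hence (\ref{Req}) is an $O(\delta_k)$ perturbation of $\chi''+3\chi'+e^{-2n}\chi=0$. The forward propagator of this equation is uniformly bounded because $e^{-2n}$ is integrable. Gronwall's inequality and (\ref{Usub}) give
\begin{equation}\label{stage1}
U=\chi\one+O(\delta_kL),\qquad \chi=(e^{-n}+i)\exp(ie^{-n}),
\end{equation}
with $U'$ bounded. Then $U''+3U'=O(\delta_k+e^{-n})$, which yields $U'(N_1)=O(\delta_k)$. For $N\ge N_1$ we have $\chi=i+O(\delta_k)$.

The second stage is $N_1\le N\le N_0$. Consider either of the two solutions $U(1,\pm1)^T$ and put $Y=(\cR',\cS')$. Eqs.~(\ref{Req}) and (\ref{coef2}) become
\begin{equation}\label{RS}
\begin{aligned}
\cR''+3\cR'+x^2\cR&=-3\xi\cS+O(\delta|Y|+\delta^2|\cS|),\\
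\cS''+3\cS'+x^2\cS&=-3\omega\cS+O(\delta|Y|+\delta^2|\cS|),
\end{aligned}
\end{equation}
where
\[
\xi=\frac{2\alpha\beta}{\delta}=\frac{2\alpha}{w+1},\qquad
\omega=\frac{2(\alpha^2+\alpha\beta+\beta^2)}{\delta}=2\beta+\frac{2\alpha w}{w+1}.
\]
The decay of the entropy mode is measured by $E(N)=\exp(-\int_{N_k}^N\omega\,dN)\le1$. From (\ref{sr}) we have $\delta'/\delta\le2\omega+O(\delta^2)$ and $\int_{N_k}^N\delta^2dN\le\delta(N)$. Consequently
\begin{equation}\label{Ebound}
E\le C\sqrt{\delta_k/\delta},\qquad \int_{N_1}^N\delta^2E\,dN\le C\sqrt{\delta_k\delta}.
\end{equation}
On the other hand, $\omega\le2\delta\le1$ and $x^2\le\delta_k^2e^{-(N-N_1)}$, so that
\begin{equation}\label{xbound}
x^2\le C\delta^2E .
\end{equation}

The key step is to find an almost conserved combination of $\cR$ and $\cS$. We introduce
\begin{equation}\label{tau}
\tau(w)=\frac{1-(1+w)e^{-w}}{w}=\frac1w\int_0^wte^{-t}dt .
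\end{equation}
As an average of $te^{-t}$, it satisfies $0<\tau<1/e$. The function $w\,d\tau/dw=we^{-w}-\tau$ is bounded, and
\[
-2\beta w\frac{d\tau}{dw}=2\beta\tau-2\alpha e^{-w}=\omega\tau-\xi .
\]
By (\ref{sr}), we thus have $\tau'=\omega\tau-\xi+O(\delta^2)$ along the exact solution. Define
\begin{equation}
I=\cR+\frac{\cR'}3-\tau\Big(\cS+\frac{\cS'}3\Big),\qquad s=\frac1E\Big(\cS+\frac{\cS'}3\Big),\qquad y=\frac{Y}{\delta E},
\end{equation}
and let $X=|I|+|s|+|y|$. The first stage gives $X(N_1)=O(1)$. Using (\ref{RS}) and (\ref{xbound}), we find
\begin{equation}\label{Isy}
I'=O(\delta^2EX),\qquad s'=O(\delta^2X),\qquad y'=-3y+O(|s|+\delta X).
\end{equation}
Let $K(N)$ be the supremum of $|I|+|s|$ on $[N_1,N]$. For small $\delta_0$, the last equation gives $|y|\le C(1+K)$. The first two then give $K\le C+C\int_{N_1}^N\delta^2(1+K)dN$. Since $\int\delta^2dN\le\delta_0$, Gronwall's inequality shows that $X=O(1)$. Inserting this in (\ref{Isy}) and using (\ref{Ebound}), we obtain
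\[
I=I(N_1)+O(\sqrt{\delta_k\delta}),\qquad s=s(N_1)+O(\delta),\qquad Y=O(\sqrt{\delta_k\delta}).
\]
Because $\cR=I+\tau Es-\cR'/3$, and $\tau$ and $E$ change by $O(\delta_kL)$ in the first stage, it follows that
\begin{equation}\label{transfer}
\cR(N)=\cR(N_1)-T(N)\,\cS(N_1)+O(\sqrt{\delta_k}),\qquad T(N)=\tau(w_k)-\tau(w)E .
\end{equation}

The third stage is $N_0\le N\le N_e$, where slow roll fails. At $N_0$ the quantities $E$, $\cS$ and $Y$ are $O(\sqrt{\delta_k})$. The differences $\cR_j-\cR(N_0)$ therefore solve (\ref{Req}) with initial data $O(\sqrt{\delta_k})$ and with the source $-x^2\cR(N_0)=O(\delta_k^2)$. The coefficients (\ref{coef}) and the length of the interval are bounded, so these differences remain $O(\sqrt{\delta_k})$. As $E$ continues to decrease, (\ref{transfer}) holds up to $N_e$.

Let $\cR_\pm$ denote the curvature perturbation of the solution $U(1,\pm1)^T$. In the first stage $T=O(\delta_kL)$, and so (\ref{stage1}) and (\ref{transfer}) combine into
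\begin{equation}\label{modes}
\cR_+=\chi+O(\sqrt{\delta_k}),\qquad \cR_-=-\chi T+O(\sqrt{\delta_k}),\qquad N_k\le N\le N_e .
\end{equation}

\section{Power spectra}

\subsection{dS inflation}

Substituting (\ref{FdS}) into (\ref{Pdef}) gives, for every real $m^2$,
\begin{equation}\label{PdS}
\cP_{11}=0,\qquad \cP_{12}=\frac{H^2z^3}{8\pi}\big[J_\nu^2(z)+Y_\nu^2(z)\big],\qquad \cP_{22}=\mu\frac{\partial\cP_{12}}{\partial m^2}.
\end{equation}
Nicholson's integral~\cite[Eq.~10.9.30]{DLMF} states that, for $z>0$ and any complex $\nu$,
\[
J_\nu^2(z)+Y_\nu^2(z)=\frac8{\pi^2}\int_0^\infty K_0(2z\sinh t)\cosh(2\nu t)\,dt .
\]
The rapid decay of $K_0$ allows differentiation under the integral, and we find
\begin{equation}\label{P22}
\cP_{22}(z)=-\frac{\mu z^3}{\pi^3}\int_0^\infty K_0(2z\sinh t)\,\frac{t\sinh(2\nu t)}{\nu}\,dt .
\end{equation}
For real $\nu$, including the limit $\nu=0$, the integrand is positive. For $\nu=i\rho$ with $\rho>0$, we use instead
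\[
J_\nu^2+Y_\nu^2=\frac{2\cosh\pi\rho\,|J_{i\rho}|^2-2\,{\rm Re}\,J_{i\rho}^2}{\sinh^2\pi\rho}
=\frac{2(\cosh\pi\rho-\cos\theta)}{\pi\rho\sinh\pi\rho}+O(z^2),
\]
where $\theta=2\rho\ln(z/2)-2\arg\Gamma(1+i\rho)$. By the power series of $J_{i\rho}$, the $\rho$-derivative of the remainder is $O(z^2\ln z)$. Hence, as $z\to0$ at fixed $\rho$,
\begin{equation}
\cP_{22}=\frac{\mu z^3}{4\pi^2\rho^2\sinh\pi\rho}\big[\ln z\,\sin\theta+O(1)\big].
\end{equation}
This proves our first result. \emph{Let $\mu\ne0$. If $m^2\le9H^2/4$, the spectrum $\cP_{22}$ has the sign of $-\mu$ for all $z>0$. If $m^2>9H^2/4$, it changes sign infinitely often as $z\to0$.}

In the subhorizon limit, Hankel's expansion gives $\cP_{22}\to-\mu/8\pi^2$ for any mass. In the superhorizon limit with $\nu>0$, one has
\begin{equation}
\cP_{22}\simeq\frac{\mu\,\Gamma(\nu)^2}{\pi^3\nu}\Big(\frac z2\Big)^{3-2\nu}\Big[\ln\frac z2-\psi(\nu)\Big],
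\end{equation}
where $\psi$ is the digamma function. This fixes the constant which accompanies the logarithm found in~\cite{KR,MM}.

For $m=0$, the function $\mu\,\partial f/\partial m^2$ is the exponential-integral solution of~\cite{MMP} with $\tilde c_1=-\mu/(3H\sqrt{2k^3})$ and $\tilde c_2=0$. Indeed, their difference solves the homogeneous equation and is $o(z)$ at infinity, so it vanishes. With the convention of~\cite{MMP} for Ei, we get
\begin{equation}\label{massless}
\cP_{22}=-\frac{\mu}{6\pi^2}\Big\{2+{\rm Re}\big[e^{2iz}(i+z)^2{\rm Ei}(-2iz)\big]\Big\}.
\end{equation}
Their spectrum is recovered at the real value $\mu=2H^2$. The imaginary coupling chosen there is not needed.

\subsection{Slow-roll inflation}

We write $G=\frac12(e_+e_+^T-e_-e_-^T)$ with $e_\pm=(1,\pm1)^T$. Then (\ref{Pdef}) and (\ref{Udef}) give
\begin{equation}
\cP_\cR=\frac{H_*^2}{8\pi^2\epsilon_*}\big(|\cR_+|^2-|\cR_-|^2\big),
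\end{equation}
in which the second term is the contribution of the ghost. Inside the horizon, (\ref{Usub}) leads to
\begin{equation}\label{PRsub}
\cP_\cR=\frac{H^2}{8\pi^2\epsilon}(1+x^2)\big[1+O(\epsilon)\big],\qquad N\le\min(N_k,N_0).
\end{equation}
After horizon exit, (\ref{modes}) leads to
\begin{equation}\label{PR}
\cP_\cR=\frac{H_k^2}{8\pi^2\epsilon_k}\big(1+e^{-2(N-N_k)}\big)\Big[1-T(N)^2+O(\sqrt{\epsilon_k})\Big],\qquad N_k\le N\le N_e .
\end{equation}
The transfer function $T$ is a difference of two numbers in $(0,1/e)$, and so $1-T^2>1-e^{-2}$. Since $E(N_e)=O(\sqrt{\epsilon_k})$, the spectrum at the end of inflation is
\begin{equation}\label{PRend}
\cP_\cR(k,N_e)=\frac{H_k^2}{8\pi^2\epsilon_k}\bigg[1-\Big(\frac{1-(1+w_k)e^{-w_k}}{w_k}\Big)^2+O(\sqrt{\epsilon_k})\bigg].
\end{equation}
Finally, by (\ref{lower}) and the monotonicity of $\delta$, a small value of $\epsilon$ at one time makes $\delta$ small at that time and at all earlier times.

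We have thus proved our main result. \emph{There is a number $\bar\epsilon>0$ such that the following holds for $\Lambda=0$, all $m^2,\mu>0$ and every slow-roll solution. At any time $N\le N_e$ with $\epsilon\le\bar\epsilon$, the curvature spectrum is positive for every $k$. For any mode with $\epsilon_k\le\bar\epsilon$, it is positive at all times up to the end of inflation and is given by (\ref{PRsub})--(\ref{PRend}).}

Let us derive the tensor-to-scalar ratio $r$. Tensor modes obey the massless scalar equation and have the usual spectrum $2H_k^2/\pi^2$ to the accuracy of (\ref{PRend}). Hence
\begin{equation}\label{r}
r=\frac{16\epsilon_k}{1-\tau(w_k)^2}\big[1+O(\sqrt{\epsilon_k})\big].
\end{equation}
For two ordinary scalars, the transfer multiplies $\cP_\cR$ by $1+T^2$ and gives $r\le16\epsilon_k$ at leading order~\cite{Wands}. The singleton reverses this inequality.

To express $r$ through $\Delta N=N_e-N_k$, we define $\sigma(w)=(w+1)(w-1+e^{-w})/(2w^2)$. The functions $\sigma$, $1/\sigma$ and $w\,d\sigma/dw$ are bounded, and (\ref{sr}) gives $(\sigma/\delta)'=-1+O(\delta)$. Since $N_e-N_0$ is bounded, we obtain $\Delta N=\sigma(w_k)/\epsilon_k+O(\ln(1/\epsilon_k))$. Thus, with $w=w_k$,
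\begin{equation}\label{rN}
r\,\Delta N=\frac{8(w-1+e^{-w})}{w-1+2e^{-w}-(w+1)e^{-2w}}+O(\Delta N^{-1/2}).
\end{equation}
The fraction lies strictly between $4$ and $8$. The upper bound is equivalent to $e^w>1+w$, and the lower bound to $e^{-2w}>(1-w)/(1+w)$. They are approached as $w\to\infty$ and $w\to0$, respectively.

\section{Discussions}

We have obtained the singleton spectrum (\ref{P22}) in dS spacetime for any mass, and the curvature spectrum (\ref{PRend}) when the singleton drives inflation. For $\mu>0$ and a light mass, the first is negative while the second is positive. Hence the sign of a spectator spectrum does not decide whether a fourth-order scalar gives a positive curvature spectrum. We close with some related issues.

\medskip\noindent
$\bullet$ An exact example of the sign reversal\\
The massless theory of~\cite{MMP} already shows the effect. For $m=0$, $\Lambda,\mu>0$ and any constant $c$, Eq.~(\ref{bg}) has the exact dS solution
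\[
\phi_1=c,\qquad \phi_2'=-\frac{\mu c}{3H^2},\qquad 3H^2=\Lambda+\frac{\mu c^2}2 .
\]
Eq.~(\ref{mass}) gives $M_{12}=M_{22}=0$ and
\[
M_{11}=\mu\,\frac{2\Lambda-\mu c^2}{2\Lambda+\mu c^2}.
\]
The flat-gauge spectrum is therefore (\ref{massless}) with $\mu$ replaced by $M_{11}$. By (\ref{P22}), it is positive on all scales when $\mu c^2>2\Lambda$. The background of~\cite{MMP} is the member $c=0$ of this family.

\medskip\noindent
$\bullet$ Other potentials\\
For a general $V$ we can give a criterion within the leading slow-roll approximation, though without the error control of Section 4. In that approximation $\cP=(H/2\pi)^2G$ at exit. Afterwards $\varphi'=A\varphi$, where $A=-G\,\partial_\phi^2\ln V$, and so $\cP'=A\cP+\cP A^T$. Suppose that
\begin{equation}\label{crit}
\frac{\partial^2\ln V}{\partial\phi_1^2}\le0,\qquad \frac{\partial^2\ln V}{\partial\phi_2^2}\le0 .
\end{equation}
Then $A$ has nonnegative off-diagonal entries, and its propagator has nonnegative entries with a positive diagonal. Hence $\cP_{11},\cP_{22}\ge0$ and $\cP_{12}>0$, which gives $\cP_\cR>0$ wherever $\epsilon>0$. Conversely, if (\ref{crit}) fails at some point, a mode which exits there immediately acquires a negative $\cP_{22}$ or $\cP_{11}$.

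For $\Lambda=0$ the singleton potential is a product of two linear functions, so it satisfies (\ref{crit}) for either sign of $\mu$. If $\Lambda$ dominates and $m^2,\mu>0$, it does not. In that case, with $u=m^2(N-N_k)/\Lambda$, one finds $\cP_{11}=0$, $\cP_{22}=-2\mu u\cP_{12}/m^2$ and $\phi_2'/\phi_1'=\mu(u_c-u)/m^2$, where $u_c>0$ if $\epsilon_k>0$. Thus
\[
\cP_\cR=\frac{\cP_{12}}{2\epsilon}\,\frac{u_c-2u}{u_c-u},
\]
which is negative for $u_c/2<u<u_c$. A negative curvature spectrum can therefore arise when a cosmological constant drives the expansion.

\medskip\noindent
$\bullet$ Comparison with observation\\
For $\Delta N\le60$, the leading term of (\ref{rN}) gives $r>0.066$, above the bound $r<0.036$~\cite{BK}. If $\cR$ is conserved after inflation, the quadratic singleton model is disfavored by its tensor amplitude, as is ordinary quadratic inflation. We have not evaluated $\bar\epsilon$ or the constants in the error terms, so this comparison is made at leading order.

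\medskip\noindent
$\bullet$ The ghost\\
Positivity of $\cP_\cR$ does not remove the ghost. Eq.~(\ref{Pdef}) implies $\det\cP\le0$, and (\ref{Usub}) shows that the entropy spectrum is negative inside the horizon. What we have proved is that this mode decays outside the horizon and passes only a bounded part of its amplitude to $\cR$. Our analysis is linear and stops at the end of inflation. It does not address reheating, or the consistency of interacting dipole ghosts, which remains under debate~\cite{CH,BT}.

\end{document}
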